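\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,stmaryrd,booktabs}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Sc}{\mathbb{S}}
\newcommand{\Rat}{\mathcal{R}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\redip}{\textup{\texttt{ReDiP}}}
\newcommand{\lang}{\textup{\texttt{PreDiP}}}
\newcommand{\pv}[1]{\mathtt{#1}}
\newcommand{\iid}[2]{\mathtt{iid}(#1,#2)}
\newcommand{\inc}{\mathrel{{+}{=}}}
\newcommand{\dec}{\mathrel{{-}{=}}}
\newcommand{\IF}[2]{\mathtt{if}\,(#1)\,\{#2\}}
\newcommand{\ELSE}[1]{\,\mathtt{else}\,\{#1\}}
\newcommand{\WHILE}[2]{\mathtt{while}\,(#1)\,\{#2\}}
\newcommand{\Per}{\mathsf{Per}}

\begin{document}
\title{May a Probabilistic Loop Compare Its Variables?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subtitle{Deciding Equivalence via Generating Functions and Periods}
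\institute{}
\maketitle

\begin{abstract}
Chen, Katoen, Klinkenberg and Winkler showed how to decide whether an almost-surely terminating probabilistic loop is equivalent to a loop-free specification, provided that variables are compared only with constants and all distributions have rational generating functions. We study this problem with \emph{Presburger guards and assignments} and \emph{algebraic generating functions}. Each instance has a syntactic level, which essentially counts comparisons between unbounded random variables along one execution. The earlier theorem lies within level~1. We prove that \emph{equivalence is decidable up to level~3}, where probabilities can already be transcendental. In general, level $n+2$ reduces to testing whether $n$-dimensional periods vanish, and it is at least as hard as this test for analytic integrands on the unit cube. Deciding level~4 would therefore settle an open case of a problem of Kontsevich and Zagier.
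\end{abstract}

\section{Introduction}\label{sec:intro}

A probabilistic program describes one distribution for each input~\cite{Kozen}. To verify it completely is to show that all these distributions are exactly the intended ones. Chen, Katoen, Klinkenberg and Winkler~\cite{CKKW} found a class of infinite-state loops for which this can be decided. Their main theorem concerns the language \redip: if a loop $L$ has a loop-free body and terminates almost surely on all inputs, then it is decidable whether $L$ is equivalent to a given loop-free program~$I$.

\redip\ is designed to keep probability generating functions (PGF) rational. It has no guard such as $\pv x<\pv y$, it cannot subtract one variable from another, and its distributions must have rational PGF. Later equivalence methods~\cite{KBCHK,Ma} also rely on rational closed forms. The extension to algebraic PGF is left open in~\cite{CKKW}. Comparisons are a deeper obstacle, since they can produce probabilities such as $1/\pi$~\cite{FPS}, which no algebraic closed form expresses. In this paper we admit all three features and determine how far decidability extends.

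\begin{example}[A Race]\label{ex:race}
One runner tries to catch up with another:
\[
L:\quad \WHILE{\pv x<\pv y}{\ \{\pv x:=\pv x+1\}\,[1/2]\,\{\pv y:=\pv y+1\}\ }.
\]
The gap is a symmetric random walk, so $L$ terminates almost surely, though with infinite expected runtime. The meeting point is specified by
\[
I:\quad \IF{\pv x<\pv y}{\ \pv y\dec\pv x;\ \ \pv y\inc\iid{C}{\pv y};\ \ \pv y:=\pv x+\pv y;\ \ \pv x:=\pv y\ },
\]
where $\iid{C}{\pv y}$ sums $\pv y$ independent samples with PGF $C(T)=1/(1+\sqrt{1-T})$. This small instance violates all three restrictions of \redip. It is covered by our decision procedure.
\end{example}

\paragraph{Approach.}
As in~\cite{CKKW}, we reduce the question whether $L=\WHILE{\varphi}{P}$ is equivalent to $I$ to an equation between loop-free programs:
\begin{equation}\label{eq:unroll}
\sem{\IF{\varphi}{P;I}\ELSE{\pv{skip}}}\ \stackrel{?}{=}\ \sem I. \tag{$\star$}
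\end{equation}
Two challenges remain. (C1)~The equation concerns infinitely many inputs and outputs, and we have no closed forms to compare. (C2)~Even for one input and one output, each side is an infinite sum whose value may be transcendental.

For (C1), we derive a linear recurrence for the difference of the two sides. It yields a computable bound on the size of a smallest counterexample (Theorem~\ref{thm:small}). For (C2), we write each remaining probability as an integral of a semi-algebraic function, that is, as a \emph{period} (Theorem~\ref{thm:closed}). A static analysis bounds the dimension of the integral. Many comparisons cost nothing, and each of the others costs at most one dimension. In dimension one, the algorithm of Sert\"oz, Ouaknine and Worrell~\cite{SOW} tests the integral for zero.

\paragraph{\bf Contributions.}
We introduce the language \lang\ and assign a \emph{level} to each instance $(L,I)$. Instances in \redip\ have level at most~1.
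\begin{itemize}
\item Equivalence is decidable up to level~3 (Theorem~\ref{thm:main}). This allows any Presburger loop guard, together with algebraic distributions and one costly comparison per path, or rational distributions and two. For finite-support distributions, the number of comparisons is unlimited. If the body uses only such distributions, the specification may be any algebraic second-order PGF.
\item Level $n+2$ reduces to the zero test for $n$-dimensional periods (Theorem~\ref{thm:main}).
\item Conversely, the zero test for integrals of analytic algebraic functions over $[0,1]^n$ reduces to level $n+2$, even if the specification is a fair coin (Theorem~\ref{thm:hard}). We do not decide levels above~3 unconditionally, and this result explains why.
\end{itemize}

\paragraph{Organization.}
Sect.~\ref{sec:gf} collects the results we use. Sect.~\ref{sec:lang} defines \lang, and Sect.~\ref{sec:sem} describes its probabilities. Sect.~\ref{sec:loops} contains the main theorem, and Sect.~\ref{sec:cases} gives examples. Related work and open problems follow in Sects.~\ref{sec:related} and~\ref{sec:concl}. The longer proofs are in the appendix.

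\section{Generating Functions}\label{sec:gf}

\subsection{Algebraic and D-finite Series}

For $\sigma\in\N^k$ we write $X^\sigma=\prod_iX_i^{\sigma_i}$ and $|\sigma|=\sum_i\sigma_i$. A \emph{PGF} is a power series whose coefficients are non-negative and sum to~1. A \emph{second-order PGF} (SOP)~\cite{CKKW} is a series $K(V,T)=\sum_nK_n(T)V^n$ in which every $K_n$ is a PGF; here $V$ and $T$ are vectors of indeterminates. Let $\D$ be the closed unit disc, $\Sc$ the unit circle, and $\nu$ the uniform probability measure on $\Sc$. An absolutely summable series in $k$ indeterminates is identified with a continuous function on $\D^k$.

We call a set or function \emph{definable} if it is given by a first-order formula without parameters over the ordered field $\R$, where $\C=\R^2$. We use the following standard facts~\cite{BCR}. Truth of such formulas is decidable, and definable numbers are algebraic. Limits and derivatives of definable functions are definable. A semi-algebraic function of one real variable is piecewise analytic and monotone. A continuous definable function on a compact set is H\"older continuous, by the \L ojasiewicz inequality.

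A PGF that is algebraic over $\mathbb Q(T)$ is a continuous root of a polynomial on a polydisc, and hence definable. The same holds for an algebraic SOP on the domain $|V_i|<1$, $|T_j|\le1$. We assume that they are given by formulas. A polynomial equation can then be found by enumeration. We call a PGF or SOP \emph{rational} if it is given as a quotient of polynomials with real algebraic coefficients.

A series is \emph{D-finite} if, for each indeterminate, it satisfies a non-zero linear differential equation in that indeterminate with polynomial coefficients. The \emph{Hadamard product} $f\odot g$ is the coefficient-wise product.
\begin{description}
\item[(F1)] Algebraic series are D-finite. Sums, products and Hadamard products of D-finite series are D-finite. In each case the differential equations can be computed from equations for the operands~\cite{Lip88,Lip89}; see~\cite{CCMZ} for explicit bounds.
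\item[(F2)] A subset of $\N^r$ defined in Presburger arithmetic is a finite disjoint union of sets $b+\N p_1+\dots+\N p_l$ with linearly independent $p_i\in\N^r$~\cite{GS,Ito}. Such a decomposition can be found by enumeration. Hence the series $\sum_{v\in R}X^v$ of a Presburger set $R$ is a computable rational function.
\end{description}

\subsection{Periods}

Integrals of definable functions are the real periods of Kontsevich and Zagier, who ask for an algorithm that decides their equality~\cite[Problem~1]{KZ}. We grade this problem by dimension:
\begin{quote}
$\Per_n$: given a definable integrable function $h\colon\R^n\to\R$, is $\int_{\R^n}h=0$?
\end{quote}
Building on Huber and W\"ustholz~\cite{HW}, Sert\"oz, Ouaknine and Worrell proved the following.
\begin{description}
\item[(F3)] Consider finitely many numbers $\int_\gamma\omega$. In each, $\omega$ is a rational differential on a smooth projective curve over $\overline{\mathbb Q}$, and $\gamma$ is a 1-chain that avoids the poles of $\omega$ and has algebraic boundary. A basis of the $\overline{\mathbb Q}$-linear relations among these numbers is computable~\cite[Main Theorem]{SOW}.
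\end{description}

\begin{lemma}\label{lem:per}
$\Per_0$ and $\Per_1$ are decidable.
\end{lemma}
The translation to (F3) is in Appx.~\ref{app:per}. To our knowledge, no algorithm is known for any $n\ge2$.

\section{\lang: A Probabilistic Programming Language}\label{sec:lang}

\subsection{Syntax and Semantics}

A \emph{Presburger discrete probabilistic program} has $\N$-valued variables $\pv x=(\pv x_1,\dots,\pv x_k)$. Loop-free programs are built from $\pv{skip}$ and the statements in Table~\ref{tab:syntax} by sequencing and by conditionals. The guard of a conditional is either a congruence $a\cdot\pv x\equiv b\pmod m$ or a \emph{linear guard} $a\cdot\pv x\in J$. Here $a\in\Z^k$, and $J\subseteq\Z$ is a finite union of possibly unbounded intervals. A \emph{loop} has the form $\WHILE{\varphi}{P}$ with $P$ loop-free and $\varphi$ a Presburger formula.

\begin{table}[t]
\centering
\caption{Statements of \lang. Here $e$ is a variable or a constant, and $\vec{\pv u},\vec{\pv y}$ are tuples of variables.}\label{tab:syntax}
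\begin{tabular}{l@{\qquad}l}
\toprule
Statement & Meaning\\
\midrule
$\pv x_i:=b+a\cdot\pv x$ & affine assignment, with $b\in\N$ and $a\in\N^k$\\
$\pv x_i\dec e$ & subtraction truncated at 0, with $e$ distinct from $\pv x_i$\\
$\pv x_i:=\pv x_i\ \mathtt{div}\ m$ & integer division by a constant $m\ge1$\\
$\vec{\pv u}\inc\iid De$ & add $e$ independent samples from the algebraic PGF $D$\\
$\vec{\pv u}\inc K(\vec{\pv y})$ & \emph{call}: add a sample from $K_{\vec{\pv y}}$, for an algebraic SOP $K$\\
\bottomrule
\end{tabular}
\end{table}

A program may use \emph{scratch variables}, which it writes before reading and which count as neither input nor output. Formally, we reset them at the end of any two programs being compared. Sampling $\pv x_i:=D$ and probabilistic choice are then abbreviations. By quantifier elimination, so are all Presburger guards and all Presburger-definable assignments. With a call, any algebraic SOP $K$ can be used as the program $\pv x:=K(\pv x)$.

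We write $\sem P(\sigma,\tau)$ for the probability that $P$, started in state $\sigma$, terminates in state $\tau$. By linearity, two programs have the same matrix $\sem\cdot$ iff they agree on all input distributions. A loop $L$ is \emph{universally almost-surely terminating} (UAST) if every row of $\sem L$ sums to~1.

\subsection{The Level of a Program}

A \emph{path} of a loop-free program is obtained by replacing each conditional with one of its branches, preceded by a \emph{test} that discards the runs taking the other branch. Consecutive linear tests whose vectors $a$ agree up to sign are merged into one. The matrix of a program is the sum of the matrices of its paths.

Along a path, we \emph{mark} the variables that may have infinite range on a fixed input. Initially none is marked. After an affine assignment, the target is marked iff a marked variable occurs on the right. An $\mathtt{iid}$ statement marks its targets if $D$ has infinite support or its count $e$ is marked. A call marks its targets. Nothing else changes the marks. By induction along the path, for each input we can compute a bound on all unmarked variables.

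\begin{definition}[Level]\label{def:level}
A linear test is \emph{critical} if $a_i>0>a_j$ for some marked $\pv x_i$ and $\pv x_j$. A subtraction is \emph{critical} if both operands are marked. The \emph{level} $\lambda$ of a path starts at~$0$ and is updated as follows.
\begin{enumerate}
\item An $\mathtt{iid}$ statement with unmarked count leaves $\lambda$ unchanged if $D$ is a polynomial or is univariate and rational.
\item Any other $\mathtt{iid}$ statement, and any call with unmarked arguments, sets $\lambda$ to $\max(\lambda,1)$ if its PGF or SOP is rational, and to $\max(\lambda,2)$ otherwise.
\item A call with a marked argument sets $\lambda$ to $\infty$.
\item A critical instruction increases $\lambda$ by one if $\lambda\ge1$.
\end{enumerate}
The level of a loop-free program is the largest level of its paths. For a loop $L=\WHILE{\varphi}{P}$ and a loop-free $I$, the \emph{paths of the instance} $(L,I)$ are those of $P;I$ and those of $I$. The level of $(L,I)$ is their largest level.
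\end{definition}

Programs without calls have finite level. A \redip\ program has no critical instruction, so its level is at most~1.

\section{Interpreting \lang\ with Periods}\label{sec:sem}

We follow the generating function $g(X)$ of the current sub-distribution along a path. Non-critical instructions act on $g$ by substitutions and shifts, much as in~\cite{CKKW}. Each critical instruction needs one integral over the circle.

\paragraph{Comparing Variables.}
Put $g^Z(X)=Z^{-b}g(Z^{a_1}X_1,\dots,Z^{a_k}X_k)$. The part of $g$ that satisfies $a\cdot\pv x\ge b$ is
\begin{equation}\label{eq:test}
\frac12\,g(X)+\frac12\int_\Sc\frac{Z\,g^Z(X)-g^{1/Z}(X)}{Z-1}\,d\nu(Z).
\end{equation}
To see this for a monomial $X^\sigma$, let $\ell=a\cdot\sigma-b$. The integrand is $X^\sigma$ times the Dirichlet kernel $(Z^{\ell+1}-Z^{-\ell})/(Z-1)$, whose mean is $1$ for $\ell\ge0$ and $-1$ for $\ell<0$.

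\paragraph{Subtracting Variables.}
The statement $\pv x_1\dec\pv x_2$ sends the part of $g$ that satisfies $\pv x_1\ge\pv x_2$ to
\begin{equation}\label{eq:sub}
\int_\Sc\frac{Z\,g(Z,X_2/Z,X_3,\dots)-X_1\,g(X_1,X_2/Z,X_3,\dots)}{Z-X_1}\,d\nu(Z).
\end{equation}
For $g=X_1^xX_2^y$ the integrand is $X_2^y\sum_{j=0}^xX_1^jZ^{x-y-j}$. Its mean is $X_1^{x-y}X_2^y$ if $x\ge y$, and $0$ otherwise.

\medskip
Algebraic PGF can be singular on the boundary of the polydisc, as in Example~\ref{ex:race}. So the main work is to show that these singular integrals, when iterated, converge absolutely as one multiple integral. This is done in Appx.~\ref{app:closed} and gives the following.

\begin{theorem}[Probabilities Are Periods]\label{thm:closed}
Let $P$ be loop-free of level at most $n+2$, where $n\ge0$. Given states $\sigma$ and $\tau$, one can compute a definable integrable function $h\colon\R^n\to\R$ such that
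\[
\sem P(\sigma,\tau)=\pi^{-n}\int_{\R^n}h .
\]
In particular, up to level~$2$ these probabilities are computable algebraic numbers.
\end{theorem}

\section{Reasoning about Loops}\label{sec:loops}

\subsection{Fixed Point Induction}

The first step is due to~\cite{CKKW}. Its proof does not depend on the language.

\begin{lemma}\label{lem:fp}
Let $L=\WHILE{\varphi}{P}$ be UAST and let $I$ be loop-free. Then $\sem L=\sem I$ iff \eqref{eq:unroll} holds.
\end{lemma}
\begin{proof}
Equation~\eqref{eq:unroll} says that $\sem I$ is a fixed point of the unrolling map, whose least fixed point is $\sem L$. So $\sem L=\sem I$ implies \eqref{eq:unroll}. Conversely, \eqref{eq:unroll} gives $\sem L\le\sem I$ entry-wise. All rows of both matrices sum to~1, so they are equal. \qed
\end{proof}

\subsection{Deciding Equivalence of Loop-free Programs}

The next theorem resolves (C1) at every level, including $\infty$.

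\begin{theorem}[Small Counterexamples]\label{thm:small}
Given loop-free programs $P_1$ and $P_2$, one can compute $N\in\N$ such that $\sem{P_1}=\sem{P_2}$ iff
\[
\sem{P_1}(\sigma,\tau)=\sem{P_2}(\sigma,\tau)\qquad\text{for all $\sigma,\tau$ with }|\sigma|+|\tau|\le N .
\]
\end{theorem}

The proof, in Appx.~\ref{app:small}, records all samples of a run. The consistent records form a Presburger set, and their weights are the coefficients of an algebraic series. A single Hadamard product thus describes the whole program. We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $L=\WHILE{\varphi}{P}$ be a UAST \lang\ loop and let $I$ be a loop-free \lang\ program.
\begin{enumerate}
\item If $(L,I)$ has level at most~$3$, then it is decidable whether $\sem L=\sem I$.
\item If $(L,I)$ has level at most $n+2$, then one can compute finitely many instances of $\Per_n$ such that $\sem L=\sem I$ iff all their integrals vanish.
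\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:fp}, it suffices to check \eqref{eq:unroll}. The tests that implement $\varphi$ run before any variable is marked, so both programs in \eqref{eq:unroll} have level at most $n+2$. Compute $N$ by Theorem~\ref{thm:small}. For each pair $\sigma,\tau$ with $|\sigma|+|\tau|\le N$, Theorem~\ref{thm:closed} gives integrands $h_1$ and $h_2$ for the two sides. The two probabilities agree iff $\int(h_1-h_2)=0$. This proves the second claim. The first follows with $n=1$ from Lemma~\ref{lem:per}. \qed
\end{proof}

Only level~3 needs (F3). The algebraic extension left open in~\cite{CKKW} lies within level~2. The following cases can be read off Definition~\ref{def:level}.

\begin{corollary}\label{cor:cases}
Let $L$ be UAST, with any Presburger guard and a body without calls. It is decidable whether $\sem L=\sem I$ in each of the following cases. In (a)--(c), $I$ has no calls, and the conditions refer to the paths of $(L,I)$.
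\begin{enumerate}
\item[(a)] All counts are unmarked, and every PGF is a polynomial or is univariate and rational. This includes all instances with only finite-support distributions.
\item[(b)] All PGF are rational, and each path has at most two critical instructions.
\item[(c)] Each path has at most one critical instruction.
\item[(d)] The body uses only finite-support distributions, and $I$ is $\pv x:=K(\pv x)$ for an arbitrary algebraic SOP $K$.
\end{enumerate}
\end{corollary}

\subsection{The Barrier at Level Four}

The periods in Theorem~\ref{thm:main} are inherent in the problem. Call $f$ an \emph{$n$-dimensional cube integrand} if, for a given rational $\rho>1$, it is definable and continuous on $(\rho\D)^n$, holomorphic in the interior, and has real Taylor coefficients.

\begin{theorem}\label{thm:hard}
Given an $n$-dimensional cube integrand $f$, one can construct a loop $L$ without calls that stops after at most one iteration and has the following property. With
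\[
I=\IF{\pv z=0}{\pv r:=\mathtt{bernoulli}(1/2);\ \pv z:=1},
\]
the instance $(L,I)$ has level at most $n+2$, and $\sem L=\sem I$ iff $\int_{[0,1]^n}f=0$.
\end{theorem}

The proof is in Appx.~\ref{app:hard}. Level $n+2$ thus lies between two forms of the zero test in the same dimension $n$. Ayoub showed that every real period is the integral of a cube integrand of some dimension~\cite{Ayoub}. We do not use this fact, and we do not claim an effective translation between the two forms.

\section{Case Studies}\label{sec:cases}

The following examples were worked out by hand.

\begin{example}[The Race, Continued]
In Example~\ref{ex:race}, the variables are unmarked when they are compared and subtracted, so the instance has level~2. For a gap $d=y-x\ge1$, the specification gives the meeting point the PGF $T^yC(T)^d$. Equation~\eqref{eq:unroll} reads $T^yC^d=\frac12T^yC^{d-1}+\frac12T^{y+1}C^{d+1}$, and it holds because $2C=1+TC^2$.
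\end{example}

\begin{example}[Von Neumann's Trick]
Let $S(T)=1-\sqrt{1-T}$. With scratch variables $\pv x$ and $\pv y$, the following loop extracts a fair bit from this heavy-tailed source:
\begin{align*}
\mathtt{while}\,(\pv z=0)\,\{\ &\pv x:=S;\ \ \pv y:=S;\\
&\IF{\pv x<\pv y}{\pv r:=0;\ \pv z:=1}\ELSE{\IF{\pv x>\pv y}{\pv r:=1;\ \pv z:=1}}\ \}.
\end{align*}
Its specification is the program $I$ of Theorem~\ref{thm:hard}. The two comparisons merge, so the level is~3. By Parseval's identity, a tie has probability $\int|1-Z|\,d\nu-1=4/\pi-1$. The body therefore has no algebraic closed form over $\mathbb Q$, and yet Theorem~\ref{thm:main} applies.
\end{example}

\begin{example}[Repeated Ties]
Draw $\pv t$ with PGF $(1-p)/(1-pT)$. Then test $j$ times whether $2\pv t$ fresh fair coins show exactly $\pv t$ heads. This program has level $j+1$, and all tests succeed with probability $(1-p)\sum_t\binom{2t}{t}^j(p/4^j)^t$. For $j=1$ this is algebraic. For $j=2$ it is a complete elliptic integral times $2(1-p)/\pi$, which is still in the decidable range. The machine for $1/\pi$ in~\cite{FPS} uses three such tests and has level~4.
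\end{example}

\section{Related Work}\label{sec:related}

\paragraph{Equivalence of Probabilistic Programs.}
Equivalence is decidable over finite data types~\cite{MO}. For unbounded integers, we take from~\cite{CKKW} the problem, the $\mathtt{iid}$ statement, the notion of SOP and Lemma~\ref{lem:fp}. Klinkenberg et al.~\cite{KBCHK} add conditioning and symbolic parameters. We do not treat parameters.

The closest recent work is by Ma et al.~\cite{Ma}. They represent a loop by its SOP, called its kernel, and show that rational kernels are strictly more expressive than loop-free \redip\ specifications. They prove \redip\ loops equivalent by a sound template-based synthesis of rational kernels, whose certificate requires finite expected runtime. We do not synthesize specifications. Instead, we decide the correctness of a given one, with non-rectangular guards, non-rational SOP and infinite expected runtime allowed. In particular, Corollary~\ref{cor:cases}(d) accepts every rational or algebraic kernel for a body with finite-support distributions.

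\paragraph{Exact Inference.}
Haase et al.~\cite{Haase} and Yang et al.~\cite{Yang} certify rational output distributions of loops for a fixed input distribution. The latter also use denominators without zeros on the closed polydisc, as we do in Lemma~\ref{lem:ratpgf}. Ma et al.~\cite{Ma} obtain D-finite output distributions by a Hadamard product followed by evaluation at~1. The proof of Theorem~\ref{thm:small} uses the same two steps.

\paragraph{Holonomic Series and Periods.}
Reducing a holonomic identity to finitely many initial values is a classical method~\cite{Zeil}. Bostan et al.~\cite{BCKN} combine it with Hadamard products and semilinear sets to bound counterexamples to inclusion of weakly-unambiguous Parikh automata. Their initial values are integers. Ours are infinite sums, which is why Theorem~\ref{thm:closed} is needed. The residue step from level~1 to level~2 is the classical argument that bivariate rational series have algebraic diagonals~\cite{Fur}. The estimate in Lemma~\ref{lem:crit} follows the pattern of the Plemelj--Privalov theorem on Cauchy integrals. Flajolet, Pelletier and Soria~\cite{FPS} showed that simple probabilistic machines generate many transcendental constants.

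\section{Conclusion and Future Work}\label{sec:concl}

Equivalence between a UAST loop and a loop-free specification remains decidable with Presburger arithmetic and algebraic distributions, up to level~3. Higher finite levels are tied to the equality of periods, dimension by dimension. We have neither an implementation nor a complexity bound. Other open questions are whether Theorem~\ref{thm:hard} holds with rational distributions alone, and how to treat calls with marked arguments and non-algebraic distributions such as the Poisson law.

\appendix
\section{Proofs Omitted in the Main Text}

\subsection{Proof of Lemma~\ref{lem:per}}\label{app:per}

$\Per_0$ asks whether a definable number is zero, which is decidable.

For $\Per_1$, cut the line at finitely many computable algebraic points so that, on each open interval, $h$ is an unramified analytic branch of an irreducible plane curve over $\overline{\mathbb Q}$. Discard the intervals on which $h=0$. Over each remaining interval, the graph of $h$ lifts to an arc $\gamma$ with algebraic endpoints on the smooth projective model of the curve.

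The rational differential $\omega=h\,du$ has no pole in the interior of $\gamma$. At an endpoint, choose a local parameter $t$ with $u=u_0\pm t^e$ or $u=\pm t^{-e}$, such that $\gamma$ corresponds to small $t>0$. Then $\omega=c\,t^m(1+O(t))\,dt$ with $c\ne0$ and $m\in\Z$, and integrability of $h$ forces $m\ge0$. So $\gamma$ avoids the poles of $\omega$.

The arc is given by a formula, so integrals along it can be approximated to any precision. This is one of the encodings of chains accepted in~\cite{SOW}. Apply (F3) to the integrals over all the arcs, and check whether $(1,\dots,1)$ is a relation. \qed

\subsection{Proof of Theorem~\ref{thm:closed}}\label{app:closed}

Fix the input $\sigma$ and a path of finite level. Let $g$ be the generating function of the sub-distribution reached after a prefix of the path. It lies in the Banach algebra $\ell^1$ of absolutely summable complex series. We write $g[X_i/w]$ for substitution. Let $\Rat\subseteq\ell^1$ consist of the quotients of polynomials with algebraic coefficients whose denominator has no zero on the closed unit polydisc.

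\begin{definition}
A \emph{$d$-lift} of $g\in\ell^1$ is a definable function $G\colon\D^k\times\Sc^d\to\C$ with two properties:
\begin{enumerate}
\item for every $X\in\D^k$, the function $G(X)=G(X,\cdot)$ lies in $E_d=L^1(\Sc^d,\nu^d)$ and has integral $g(X)$;
\item the map $G\colon\D^k\to E_d$ is H\"older continuous, and holomorphic in the interior.
\end{enumerate}
\end{definition}

A definable $g\in\ell^1$ is H\"older continuous, so it is a $0$-lift of itself. This applies to all $g\in\Rat$. A $d$-lift is also a $(d+1)$-lift. We prove the following invariant, where $\lambda$ is the level of the prefix:
\begin{quote}
$(*)$\quad If $\lambda\le1$, we can compute $g$ as an element of $\Rat$. If $\lambda\ge2$, we can compute a $(\lambda-2)$-lift of $g$.
\end{quote}

\begin{lemma}\label{lem:ratpgf}
Every rational PGF $D=p/q$ with $p,q$ coprime lies in $\Rat$.
\end{lemma}
\begin{proof}
The rational function $D(t,\dots,t)$ is bounded on the open unit disc. So it has no pole on $\D$, and its radius of convergence exceeds~1. Since $D$ has non-negative coefficients, $D$ converges on a neighbourhood of the closed polydisc, and $qD=p$ there. A zero of $q$ in this neighbourhood would give a piece of a hypersurface on which both $p$ and $q$ vanish. This contradicts coprimality. \qed
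\end{proof}

\begin{lemma}\label{lem:zero}
If $\lambda=0$, then $g$ can be computed as an element of $\Rat$.
\end{lemma}
\begin{proof}
All counts in the prefix are bounded, and so are all samples from polynomial PGF. Split into finitely many cases according to their values. In each case, the remaining $\mathtt{iid}$ statements return independent numbers $s_1,\dots,s_r$. The PGF of $s_j$ is a fixed power of a univariate rational PGF. The state $x$ is a Presburger-definable partial function of $s$, whose domain expresses the tests and the case under consideration.

By Lemma~\ref{lem:ratpgf} and partial fractions, the probability of the value $s_j$ is a linear combination of terms $s_j^e\mu^{s_j}$ with $0<|\mu|<1$ algebraic, and of indicators $[s_j=c]=2^c\,[s_j=c]\,2^{-s_j}$. Absorb the indicators into the domain. In multi-index notation, $g$ becomes a linear combination of sums
\[
\sum_{(s,x)\in R}s^e\mu^sX^x ,
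\]
where all $|\mu_j|<1$ and $R$ is a Presburger set in which $s$ determines $x$.

Decompose $R$ by (F2), and write $p_i=(v_i,w_i)$ for the generators of one piece. Each $v_i$ is non-zero because $s$ determines $x$. The sum over this piece is a rational function whose denominator is a product of powers of the polynomials $1-\mu^{v_i}X^{w_i}$. These have no zero on $\D^k$, since $|\mu^{v_i}|<1$. \qed
\end{proof}

We call the following operations on $\ell^1$ \emph{elementary}.
\begin{description}
\item[(E1)] Linear combinations with algebraic coefficients.
\item[(E2)] $g\mapsto h_0\cdot g(h_1,\dots,h_k)$, where the $h_i$ are definable and have $\ell^1$-norm at most~1.
\item[(E3)] The shift $g\mapsto(g-g[X_i/0])/X_i$.
\item[(E4)] The map $g\mapsto\frac1m\sum_{\zeta^m=1}g[X_i/\zeta w]$, where $w^m=X_i$. It keeps the terms whose exponent of $X_i$ is divisible by $m$, and divides that exponent by $m$.
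\end{description}

\begin{lemma}\label{lem:elem}
Elementary operations effectively preserve the existence of a $d$-lift. They also effectively preserve $\Rat$, provided that in (E2) all $h_i$ lie in $\Rat$.
\end{lemma}
\begin{proof}
For lifts, we apply the same formula to $G$. It commutes with integration over $\Sc^d$. Case (E1) is clear.

(E2) The $h_i$ are H\"older continuous, and $h=(h_1,\dots,h_k)$ maps $\D^k$ into itself. So $h_0\,G(h)$ is H\"older continuous. It is holomorphic in the interior, being the uniform limit of $h_0\,G(rh)$ as $r\uparrow1$.

(E3) The quotient $G'$ is H\"older continuous on $|X_i|\ge1/2$. On $|X_i|\le3/4$, Cauchy's formula in $E_d$ gives
\[
G'(X)=\frac1{2\pi\mathrm i}\oint_{|w|=1}\frac{G[X_i/w]}{w(w-X_i)}\,dw .
\]
So $G'$ extends to $X_i=0$, and the extension is H\"older continuous and holomorphic in the interior. It remains to represent it by a definable function at $X_i=0$. For fixed $X$ and $Z\in\Sc^d$, the real and imaginary parts of $G'[X_i/t](Z)$ are semi-algebraic in $t>0$. They therefore have limits in $[-\infty,\infty]$ as $t\downarrow0$. Take this pointwise limit where it is finite, and $0$ elsewhere. The result is definable. It equals the limit in $E_d$ almost everywhere, because $L^1$-convergence implies almost-everywhere convergence along a sequence.

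(E4) The result is definable. The $m$-th roots of two points at distance $\delta$ can be matched within distance $\delta^{1/m}$, so the result is H\"older continuous. It is holomorphic where $X_i\ne0$, and hence on the whole interior by continuity.

Now let $g=p/q\in\Rat$. Cases (E1) and (E2) are clear, as $h$ maps $\D^k$ into itself. In (E3), the numerator over the denominator $q\cdot q[X_i/0]$ is divisible by $X_i$. In (E4), use the denominator $\prod_\zeta q[X_i/\zeta w]$. Both it and the numerator are invariant under $w\mapsto\zeta w$, so they are polynomials in $w^m$. \qed
\end{proof}

\begin{lemma}\label{lem:noncrit}
A non-critical instruction on the path acts on $g$ by a computable finite sequence of elementary operations. All $h_i$ involved lie in $\Rat$, unless the instruction samples from a non-rational PGF or SOP.
\end{lemma}
\begin{proof}
To restrict $g$ to $\pv x_i=v$, shift $v$ times, substitute $0$ for $X_i$, and multiply by $X_i^v$. Since the unmarked variables are bounded, we may split $g$ according to their values and treat them as constants.

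An affine assignment is a monomial substitution followed by multiplication with a monomial. Division by $m$ is the sum, over $0\le r<m$, of $r$ shifts followed by (E4). The statement $\vec{\pv u}\inc\iid D{\pv x_j}$ substitutes $X_jD(X_{\vec{\pv u}})$ for $X_j$. With a constant count $v$, it multiplies by $D(X_{\vec{\pv u}})^v$. A call has unmarked arguments, with values $v$ say, and multiplies by $K_v(X_{\vec{\pv u}})$. Here $K_v$ is a Taylor coefficient of $K$, so it is definable, and rational if $K$ is. Rational PGF lie in $\Rat$ by Lemma~\ref{lem:ratpgf}.

Congruence tests and their negations are handled by the identity $[a\cdot x\equiv b]=\frac1m\sum_{\zeta^m=1}\zeta^{a\cdot x-b}$. The indicator of a linear test is a finite linear combination of $1$ and indicators $[a\cdot x\ge b]$. If the test is not critical, the marked variables that occur in it have coefficients of one sign. So either $a\cdot x\ge b$ or its negation holds for only finitely many values of these variables, and we restrict to each of them.

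A decrement of $\pv x_i$ maps $g$ to the sum of its shift and $g[X_i/0]$. If $e$ is constant or unmarked, then $\pv x_i\dec e$ is an iterated decrement. Otherwise $\pv x_i$ is unmarked, with value $v$ say. For each $u<v$, restrict to $e=u$ and assign $\pv x_i:=v-u$. On the remainder, assign $\pv x_i:=0$. \qed
\end{proof}

\begin{lemma}\label{lem:crit}
Let a critical instruction map $g$ to $g'$. From a $d$-lift of $g$ we can compute a $(d+1)$-lift of $g'$. If $g\in\Rat$, we can compute a $0$-lift of $g'$.
\end{lemma}
\begin{proof}
A linear test is a linear combination of the identity and tests $a\cdot\pv x\ge b$. The subtraction $\pv x_1\dec\pv x_2$ is the sum of two parts: the test $\pv x_1<\pv x_2$ followed by $\pv x_1:=0$, and the operation in \eqref{eq:sub}. By Lemma~\ref{lem:elem}, it suffices to treat the integrals in \eqref{eq:test} and \eqref{eq:sub}.

Let $G$ be a $d$-lift with H\"older exponent $\alpha\in(0,1]$, and put $G$ in place of $g$ in the integrand. This gives the $E_d$-valued function
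\[
Q(X,Z)=\frac{H(X,Z)}{Z-c(X)},
\]
where $c(X)=1$ in \eqref{eq:test} and $c(X)=X_1$ in \eqref{eq:sub}. We set $Q=0$ where $Z=c(X)$. Then $Q$ is definable as a function on $\D^k\times\Sc^{d+1}$. Below, $A$ denotes constants independent of $X$, $X'$ and $Z$.

\emph{Integrability.} The numerator $H$ is $\alpha$-H\"older on $\D^k\times\Sc$. In \eqref{eq:test} it vanishes at $Z=1$. In \eqref{eq:sub} it is the difference of the values at $w=Z$ and $w=X_1$ of the $\alpha$-H\"older map $w\mapsto w\,G(w,X_2/Z,X_3,\dots)$. In both cases,
\begin{equation}\label{eq:bound}
\|Q(X,Z)\|\le A\,|Z-c(X)|^{\alpha-1}.
\end{equation}
For every $\beta\in(0,1]$, the integral $\int|Z-w|^{\beta-1}d\nu(Z)$ is bounded uniformly in $w\in\D$, because $|Z-w|\ge\frac12\,|Z-w/|w||$ for $w\neq0$. Hence $Q(X,\cdot)\in E_{d+1}$ for every $X$.

\emph{Regularity.} Let $\delta=|X-X'|$, and let $r=\min(|Z-c(X)|,|Z-c(X')|)\le2$. The norm of $Q(X,Z)-Q(X',Z)$ is at most $A\,r^{\alpha-1}$ by \eqref{eq:bound}. It is also at most
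\[
\frac{\|H(X,Z)-H(X',Z)\|}{r}+\frac{\|H(X',Z)\|\,\delta}{r^2}\le A\,\delta^\alpha r^{-2}.
\]
Take the geometric mean of these two bounds with weights $1-\alpha/4$ and $\alpha/4$. This gives
\[
\|Q(X,Z)-Q(X',Z)\|\le A\,\delta^{\alpha^2/4}\,r^{\alpha-1-\alpha(\alpha+1)/4}\le A\,\delta^{\alpha^2/4}\,r^{\alpha/2-1}.
\]
Integrating over $Z$ shows that $X\mapsto Q(X,\cdot)\in E_{d+1}$ is H\"older continuous. For each $Z\ne1$, the function $Q(\cdot,Z)$ is holomorphic in the interior, by the dilation argument used for (E2). There, \eqref{eq:bound} is a locally uniform integrable bound. So $X\mapsto Q(X,\cdot)$ is holomorphic too.

\emph{Value of the integral.} By Fubini's theorem, the integral of $Q$ over $\Sc^{d+1}$ is the integral in \eqref{eq:test} or \eqref{eq:sub} for $g$ itself. Sect.~\ref{sec:sem} verified both formulas for monomials $X^\sigma$, whose integrands are $O(1+|\sigma|)$. The formulas therefore hold for $g_t(X)=g(tX)$ with $t<1$, by termwise integration. As $t\uparrow1$, we have $g_t\to g$ in $\ell^1$, and the instructions are continuous on $\ell^1$. The $g_t$ are uniformly $\alpha$-H\"older, so \eqref{eq:bound} lets us pass to the limit in the integrals by dominated convergence. This proves the first claim.

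\emph{The rational case.} Let $g\in\Rat$. For each $X$, the integrand is a rational function of $Z$ of bounded degree, with coefficients definable in $X$. It is integrable on $\Sc$, so it has no pole there. If its partial fraction decomposition is $w(Z)+\sum_{i,j}c_{ij}(Z-r_i)^{-j}$ with $w$ a polynomial, then its mean is
\[
w(0)+\sum_{|r_i|>1}\sum_jc_{ij}(-r_i)^{-j}.
\]
Since the degrees are bounded, this description is a first-order formula. So $g'$ is definable, and it is a $0$-lift of itself. \qed
\end{proof}

We can now prove $(*)$ by induction along the path. Prefixes of level~0 are covered by Lemma~\ref{lem:zero}. A non-critical instruction is covered by Lemmas~\ref{lem:elem} and~\ref{lem:noncrit}. If it samples from a non-rational source while $\lambda\le1$, we first regard $g\in\Rat$ as a $0$-lift. A critical instruction at level $\lambda\ge1$ is covered by Lemma~\ref{lem:crit}.

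Finally, let $P$ have level at most $n+2$. By $(*)$, the output of each path has an $n$-lift. Add these lifts, shift $\tau_i$ times in each $X_i$, and evaluate at $X=0$. This yields a definable integrable $f\colon\Sc^n\to\C$ with $\int f\,d\nu^n=\sem P(\sigma,\tau)$. Substitute $Z_j=(1+\mathrm iu_j)/(1-\mathrm iu_j)$, so that $d\nu(Z_j)=du_j/(\pi(1+u_j^2))$. The function $h=\operatorname{Re}f/\prod_j(1+u_j^2)$ is as required. \qed

\subsection{Proof of Theorem~\ref{thm:small}}\label{app:small}

\paragraph{Recording a Run.}
Number the sampling statements of the two programs together as $1,\dots,m$. Let $K_j(V_j,T_j)$ be the SOP of statement $j$, where $\iid De$ has the SOP $1/(1-V_jD(T_j))$ and the argument $e$. A run executes each statement at most once.

For $i=1,2$, let $R_i$ be the set of tuples $(h,\sigma,\tau,n,s)$ with the following properties.
\begin{itemize}
\item $h=|\sigma|+|\tau|$.
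\item If $P_i$ starts in $\sigma$ and each sampling statement $j$ that it reaches returns $s_j$, then it ends in $\tau$.
\item $n_j$ is the argument of statement $j$ if this run reaches it, and $n_j=0$ otherwise.
\end{itemize}
Every deterministic statement and every guard is Presburger-definable, so $R_i$ is a Presburger set. Give a tuple the weight $\prod_j[V_j^{n_j}T_j^{s_j}]K_j$. For a statement that is not reached, $s_j$ is unconstrained and its factors sum to~1. So the weights of the tuples in $R_i$ with given $\sigma,\tau$ sum to $\sem{P_i}(\sigma,\tau)$.

Let $\chi_i(t,U,X,V,T)$ be the series of $R_i$, write $W=(V,T)$, and put
\[
F=(\chi_1-\chi_2)\odot\Bigl(\frac1{1-t}\prod_{i=1}^k\frac1{(1-U_i)(1-X_i)}\prod_{j=1}^mK_j\Bigr)=\sum_{h\ge0}F_h(U,X,W)\,t^h .
\]
Each $F_h$ is absolutely summable, since it involves finitely many inputs, each contributing mass at most~2. Setting $W=1$ gives the polynomial
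\[
\Delta_h=F_h(U,X,1)=\sum_{|\sigma|+|\tau|=h}\bigl(\sem{P_1}(\sigma,\tau)-\sem{P_2}(\sigma,\tau)\bigr)U^\sigma X^\tau .
\]

\paragraph{A Recurrence.}
By (F1) and (F2), we can compute a non-zero differential operator in $t$ with polynomial coefficients that annihilates $F$. After multiplication by a power of $t$, it has the form $\sum_{i=0}^lt^iq_i(t\partial_t;U,X,W)$ with polynomials $q_i$, not all zero. With $F_h=0$ for $h<0$, this gives
\begin{equation}\label{eq:rec}
\sum_{i=0}^lq_i(h-i;U,X,W)\,F_{h-i}=0\qquad\text{for all }h\ge0 .
\end{equation}

Divide all $q_i$ by the largest power of $W_1-1$ that divides each of them. Equation~\eqref{eq:rec} remains true, because power series form an integral domain. Now set $W_1=1$. This is a ring homomorphism on absolutely summable series, and the $q_i$ do not all become zero. Repeat this for the other entries of $W$. We obtain polynomials $\bar q_i(\,\cdot\,;U,X)$, not all zero, such that $\sum_i\bar q_i(h-i;U,X)\Delta_{h-i}=0$ for all $h\ge0$.

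\paragraph{The Bound.}
Let $i_0$ be least with $\bar q_{i_0}\ne0$. For every $h\ge0$, the recurrence at $h+i_0$ expresses $\bar q_{i_0}(h;U,X)\,\Delta_h$ as a linear combination of earlier terms $\Delta_{h'}$. The factor $\bar q_{i_0}(h;U,X)$ is the zero polynomial for only finitely many $h\in\N$, and these can be computed. Let $N$ be the largest of them, or $0$ if there is none. If $\Delta_h=0$ for all $h\le N$, then $\Delta_h=0$ for all $h$ by induction. \qed

\subsection{Proof of Theorem~\ref{thm:hard}}\label{app:hard}

Write $f=\sum_af_aT^a$ with $T=(T_1,\dots,T_n)$. Compute a rational $M$ greater than the maximum of $|f|$ on $(\rho\D)^n$, and put $w=M\prod_i(1-T_i/\rho)^{-1}$. By Cauchy's estimates, $f+w$ has non-negative coefficients. Let $c=f(1,\dots,1)+2w(1,\dots,1)>0$. The series
\[
D(T,E)=\frac{f(T)+w(T)+E\,w(T)}{c},\qquad H(Y,E)=\frac{1+E\,(1-\sqrt{1-Y})}2
\]
are algebraic PGF. They satisfy $D(T,-1)=f(T)/c$ and $H(Y,-1)=\frac12\sqrt{1-Y}$.

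Let $L=\WHILE{\pv z=0}{P}$ with the following body, in which all variables except $\pv r$ and $\pv z$ are scratch variables:
\begin{align*}
&\pv a_1,\dots,\pv a_n,\pv e:=0;\quad \pv{ok}:=1;\quad(\pv a_1,\dots,\pv a_n,\pv e)\inc\iid D1;\\
&B_1;\ \dots;\ B_n;\\
&\IF{\pv{ok}=1}{\pv r:=\pv e\bmod2}\ELSE{\pv r:=\mathtt{bernoulli}(1/2)};\quad\pv z:=1 .
\end{align*}
The assignment $\pv r:=\pv e\bmod2$ is implemented by a congruence test, and $B_i$ is
\begin{align*}
&\pv b,\pv s,\pv s':=0;\quad\pv b\inc\iid{(1+Y)^2/4}{\pv a_i};\\
&(\pv s,\pv e)\inc\iid H1;\quad(\pv s',\pv e)\inc\iid H1;\\
&\IF{\pv b+2\pv s\ne\pv a_i+2\pv s'}{\pv{ok}:=0}.
\end{align*}
Each $B_i$ contains one critical test, and there are no other critical instructions. So $(L,I)$ has level at most $n+2$.

Suppose that $\pv a_i=a$, and let $\varepsilon$ be the amount that $B_i$ adds to $\pv e$. For $Z=e^{\mathrm i\theta}$, the expected value of $(-1)^\varepsilon Z^{\pv b-a+2\pv s-2\pv s'}$ is
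\[
\Bigl(\frac{1+\cos\theta}2\Bigr)^{a}H(Z^2,-1)\,H(Z^{-2},-1)=\Bigl(\frac{1+\cos\theta}2\Bigr)^{a}\,\frac{|\sin\theta|}2 .
\]
Average over $\theta$ and substitute $u=(1+\cos\theta)/2$. This gives
\[
\mathbb E\bigl[(-1)^\varepsilon\,[\pv b+2\pv s=a+2\pv s']\bigr]=\frac1\pi\int_0^1u^a\,du=\frac1{\pi(a+1)} .
\]
Given the first sample, the blocks $B_i$ are independent. Hence, after one execution of the body,
\begin{align*}
\Pr[\pv r=0]-\Pr[\pv r=1]&=\mathbb E\bigl[(-1)^{\pv e}\,[\pv{ok}=1]\bigr]\\
&=\sum_a\frac{f_a}{c}\prod_{i=1}^n\frac1{\pi(a_i+1)}=\frac1{c\,\pi^n}\int_{[0,1]^n}f .
\end{align*}
If $\pv z\ne0$ initially, then $L$ and $I$ both do nothing. Otherwise, both set $\pv z$ to $1$ and $\pv r$ to a random bit. These bits have the same distribution iff the integral vanishes. \qed

\end{document}
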